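\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{A classification of $S^3$-bundles over simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the total spaces of two linear $S^3$-bundles over closed simply connected $4$-manifolds are homotopy equivalent, homeomorphic, PL homeomorphic or diffeomorphic, with either orientation. The two bases may differ, and for the first two relations they need not be smoothable. This extends the known classifications over $S^4$ and $\CP^2$. If the second Betti number is at least three, the total space determines the homotopy type of the base, and the answer is a short list of congruences.
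\end{abstract}

\section{Introduction}

Milnor's exotic spheres \cite{M} are $S^3$-bundles over $S^4$. Answering a question of Grove and Ziller \cite{GZ}, Crowley and Escher \cite{CE} classified the total spaces of all such bundles up to homotopy equivalence, homeomorphism and diffeomorphism. Their work has been extended in two directions. One concerns bundles over higher dimensional spheres; see \cite{ZP,RM}. The other replaces $S^4$ by $\CP^2$. For this base, Escher and Ziller \cite{EZ} computed the Kreck--Stolz invariants \cite{KS}, Wang \cite{Wg} treated Euler class zero, and Liu \cite{Li} recently completed the homotopy classification. We know of no corresponding classification over a base with $b_2\geq 2$. In this article we treat all closed simply connected bases at once.

Let $B$ be a closed, oriented, simply connected topological $4$-manifold. Let $\xi$ be an oriented vector bundle of rank $4$ over $B$, with sphere bundle $M=S(\xi)$. Write $H=H^2(B)=H^2(M)$, let $Q$ be the intersection form, and put $Q(x)=Q(x,x)$. Let $\kappa\in\Z_2$ be the Kirby--Siebenmann invariant of $B$, and set
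\[
w=w_2(B)+w_2(\xi),\qquad n=\langle e(\xi),[B]\rangle,\qquad
P=3\sigma(B)+\langle p_1(\xi),[B]\rangle .
\]
Fix a lift $c\in H$ of $w$. By Dold and Whitney \cite{DW}, the triple $(w,n,P)$ determines $\xi$ and is subject only to $P+Q(c)\equiv 2n \bmod 4$. We have $H^4(M)\cong\Z/n$. Primes will denote the data of a second bundle $\xi'$ over a second base $B'$.

\begin{Remark}
All equivalences below preserve orientation. Reversing the orientation of $\xi'$ reverses that of $M'$ and replaces $n'$ by $-n'$, leaving the other data unchanged. So the orientation reversing classification is included.
\end{Remark}

We first give the answer in closed form for most pairs. Call the pair $M,M'$ \emph{regular} if
\[
b_2(B)\geq 3,\qquad\text{or}\qquad n=0,\qquad\text{or}\qquad b_2(B)=1\text{ and }n'=n .
\]
A \emph{matching} is a sign $\epsilon=\pm1$ for which $(H,Q,w)\cong(H',\epsilon Q',w')$. Its \emph{defect} is $\Delta=\epsilon P'-P$. Put
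\[
d=24\ \text{ if } w_2(\xi)=0,\qquad d=48\ \text{ if } w_2(\xi)\neq0 .
\]
A congruence modulo $0$ means an equality.

\begin{Theorem}\label{hom}
A regular pair $M,M'$ is homotopy equivalent if and only if $n=n'$ and there is a matching with
\begin{itemize}
\item $\Delta\equiv0 \bmod 24$, if $B$ is not spin;
\item $\Delta\equiv0 \bmod \gcd(48,dn)$, if $B$ is spin.
\end{itemize}
\end{Theorem}

Over $S^4$, homeomorphic total spaces are PL homeomorphic \cite{CE}. Over other bases the two relations differ.

\begin{Theorem}\label{top}
Let $M,M'$ be a regular pair.
\begin{enumerate}
\item They are homeomorphic if and only if $n=n'$ and there is a matching with
\begin{itemize}
\item $\Delta\equiv 0\bmod 24n$ and $\kappa=\kappa'$, if $n$ is even;
\item $\Delta\equiv 24n(\kappa+\kappa')\bmod dn$, if $n$ is odd.
\end{itemize}
\item If $B$ and $B'$ are smooth, then $M$ and $M'$ are PL homeomorphic if and only if $n=n'$ and there is a matching with $\Delta\equiv0\bmod dn$.
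\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{diff}
A regular pair $M,M'$ with smooth bases is diffeomorphic if and only if $n=n'$ and there is a matching with
\[
\Delta\equiv 0 \bmod dn
\qquad\text{and}\qquad
\Delta\,\bigl(6P+3\Delta-14\,Q(c)\bigr)\equiv0 \bmod 2688\,n .
\]
\end{Theorem}

\begin{Remark}
For $B=B'=\CP^2$ these congruences agree with \cite[Theorems 1.1 and 1.2]{Li}, with one exception. If $w_2(\xi)\ne0$ and $n\neq 0$ is even, the homeomorphism criterion recorded there has modulus $48n$ in our notation, whereas we obtain $24n$. Section \ref{haupt} checks this case directly.
\end{Remark}

For $n\neq0$ the three theorems follow from a classification which does not assume regularity. Define a $4$-linear form and a polynomial on $H$ by
\begin{align*}
R(x_1,x_2,x_3,x_4)&=\frac1n\bigl(Q(x_1,x_2)Q(x_3,x_4)-Q(x_1,x_3)Q(x_2,x_4)\bigr),\\
I(z)&=\frac1n\left(\frac{Q(z)^2}{384}-\frac{P\,Q(z)}{192}+\frac{P^2}{896}\right)-\frac{\operatorname{sgn}n}{224}.
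\end{align*}
Let $I_j$ be the polynomial obtained by replacing $P$ with $P+24j$. Put $\cC=c+2H$. We write $F\sim F'$ if $F-F'$ is constant modulo $\Z$ on $\cC$.

\begin{Theorem}\label{general}
Let $b_2(B)\geq1$ and $nn'\neq0$. Use an isomorphism $\phi:H\to H'$ to identify the two groups. Then $\phi$ is induced by an equivalence $M'\to M$ of one of the following kinds if and only if $w=w'$, $R=R'$, and the corresponding condition holds.
\begin{enumerate}
\item Homotopy equivalence: $I_j\sim I'_{j'}$ for some integers $j,j'$, where $j\equiv\kappa\bmod 2$ if $B$ is spin, and $j'\equiv\kappa'\bmod 2$ if $B'$ is spin.
\item Homeomorphism: $I_j\sim I'_{j'}$ for some integers $j\equiv\kappa$ and $j'\equiv\kappa'\bmod 2$ such that the bilinear form $jQ/n-j'Q'/n'$ is integral.
\item PL homeomorphism, for smooth bases: $I\sim I'$.
\item Diffeomorphism, for smooth bases: $I(z)\equiv I'(z)\bmod\Z$ for all $z\in\cC$.
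\end{enumerate}
\end{Theorem}

The only case left is $b_2=0$, $n\ne0$. There the total spaces are those over $S^4$, by Lemma \ref{unique} and Freedman's theorem \cite{FQ}, and they are classified in \cite{CE}. For $b_2=2$ and $n\neq 0$, Theorem \ref{general} amounts to a finite system of congruences for a $2\times2$ matrix (Section \ref{ranktwo}). We do not eliminate this matrix.

\begin{Corollary}\label{cor}
\begin{enumerate}
\item If $b_2(B)\neq2$, the homotopy type of $M$ determines that of $B$. This fails for $b_2(B)=2$.
\item If $b_2(B)\geq3$ and $n\neq0$, then $M$ has no orientation reversing self homotopy equivalence.
\item If $B$ is smooth, every closed PL manifold homotopy equivalent to $M$ is PL homeomorphic to an $S^3$-bundle over $B$.
\end{enumerate}
\end{Corollary}

The invariants are of familiar kinds. The values of $I$ generalize the invariants of Eells--Kuiper \cite{EK} and Kreck--Stolz \cite{KS}; such generalizations to larger $b_2$ were studied by Hepworth \cite{He}. The form $R$ is a version of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. Our diffeomorphisms come from Kreck's bordism criterion \cite{K1,K2}. The idea of deducing the homotopy classification from the PL classification is due to Crowley and Escher. Liu also follows it, and compares the structure sets of the sphere and disk bundles, as we shall.

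\section{Outline of proof}

\subsection{Thickenings}

Cohomology has integer coefficients unless otherwise indicated. A \emph{thickening} is a compact oriented $8$-manifold $W$ with simply connected boundary $M$, homotopy equivalent to a closed simply connected $4$-manifold, together with a generator $u$ of $H^4(W)$. Its \emph{data} $(H,Q,w,n,P)$ are given by
\[
H=H^2(W),\qquad xy=Q(x,y)\,u,\qquad w=w_2(W),\qquad p_1(W)=Pu,
\]
and $n$ is the self-intersection number of a generator of $H_4(W)$. For the disk bundle $D(\xi)$ these are the data of the introduction, and $w_2(\xi)=0$ means that $w$ is characteristic for $Q$. Thus $d$, $R$, $I$, regularity and matchings make sense for thickenings. Replacing $u$ by $-u$ replaces $(Q,P)$ by $(-Q,-P)$, and does not change $R$ or $I$.

By Lefschetz duality, $H^2(M)=H$, the group $H_2(M)$ is torsion free, and $H^4(M)\cong\Z/n$ is generated by $u$. If $n\neq0$, then $H^3(M)=0$ and the linking form is given by $lk(u,u)=1/n$. If $H\ne0$, then $H^4(M)$ is generated by products, since $Q$ is unimodular.

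\begin{Lemma}\label{unique}
An isomorphism between the data of two smooth thickenings is induced by a diffeomorphism which preserves $u$.
\end{Lemma}

\begin{proof}
By Smale's theory \cite{Sm}, $W$ consists of a $0$-handle, $2$-handles realizing any prescribed basis of $H_2(W)$, and one $4$-handle. The union $V$ of the handles of index at most $2$ is a boundary connected sum of $D^6$-bundles over $S^2$, determined by $w$. We may therefore assume $V=V'$, compatibly with the orientations and the given isomorphism.

Orient the cores of the $4$-handles by $u$ and $u'$. The group $\pi_3(\partial V)=\pi_3(V)$ is the group of integral symmetric bilinear forms on $H$, and both attaching spheres represent $Q$. Homotopic embeddings of $S^3$ in a simply connected $7$-manifold are isotopic \cite{Ha}. Hence the attaching maps differ only by a change of framing $\rho\in\pi_3(SO(4))$. Up to sign, this changes $n$ and $P$ by the Euler and Pontrjagin numbers of the bundle over $S^4$ defined by $\rho$. These numbers detect $\rho$, so $\rho=0$.
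\end{proof}

\subsection{Structure of proof}

In Section 3 we find all polynomials which arise as Dirac indices on closed $8$-manifolds. Together with Kreck's criterion, this classifies the boundaries of smooth thickenings up to connected sum with a specified exotic sphere. The PL and smooth classifications follow. In Section 5 we show that every PL manifold homotopy equivalent to $M$ bounds a smooth thickening in which $P$ is replaced by some $P+24j$. This reduces the other two classifications to the PL case, even if $B$ is not smoothable.

\section{PL homeomorphism classification}

All manifolds in this section are smooth.

\subsection{The invariant $I$}

Let $K$ be a product of copies of $\CP^\infty$ with $H^2(K)=H$, and let $\ell$ be the complex line bundle over $K$ with Chern class $c$. A \emph{$\cB$-manifold} is a compact oriented manifold $Z$ with a map to $K$ and a spin structure on $TZ\oplus\ell$. The classifying space is $\cB\simeq BSpin\times K$. We have
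\[
H_3(\cB)=0,\qquad H^4(\cB)=\mathrm{Sym}^2H\oplus\Z\lambda,\qquad 2\lambda=p_1+c^2 .
\]
The class $\lambda$ reduces modulo $2$ to $w_4(TZ\oplus\ell)=w_4+w_2^2$, which is the Wu class $v_4$. A smooth thickening is a $\cB$-manifold for its own $H$ and $c$.

Let $Z$ be an $8$-dimensional $\cB$-manifold with $H^3(\partial Z;\Q)=0$. Then $H^4(Z;\Q)\cong H^4(Z,\partial Z;\Q)$ carries the intersection form, written $a\cdot b$. For $z\in H\otimes\Q$ put
\[
I_Z(z)=\frac{z^2\cdot z^2}{384}-\frac{z^2\cdot p_1}{192}+\frac{p_1\cdot p_1}{896}-\frac{\sigma(Z)}{224}.
\]
Each term is additive under gluing along boundary components, and is unchanged by $\cB$-surgery in the interior. For a thickening with $n\neq0$ we have $u\cdot u=1/n$, so $I_W=I$. For closed $Z$ the signature theorem gives
\[
I_Z(z)=\langle e^{z/2}\hat A(Z),[Z]\rangle .
\]
If $z\in\cC$, this is the index of a spin$^c$ Dirac operator, hence an integer.

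Let $E_k$ be a $3$-connected parallelizable $8$-manifold of signature $8k$ whose boundary $\Sigma_k$ is a homotopy sphere. Then $I_{E_k}=-k/28$, and $k\mapsto\Sigma_k$ identifies $\Z_{28}$ with the group of homotopy $7$-spheres.

\subsection{Closed manifolds}

\begin{Lemma}\label{realize}
Let $F$ be an even rational polynomial of degree at most $4$ on $H\otimes\Q$ which is integral on $\cC$, and let $\sigma\in\Z$. Then there is a closed $8$-dimensional $\cB$-manifold $Y$ with $I_Y=F$ and $\sigma(Y)=\sigma$.
\end{Lemma}

\begin{proof}
The quaternionic projective plane has polynomial $0$ and signature $1$, so we may ignore $\sigma$. The polynomials $I_Y$ form a group. This group contains the integer constants, by $E_{28}\cup D^8$. Write
\[
F(2t)=\tfrac1{24}\,q(t,t,t,t)+\tfrac12\,\beta(t,t)+\text{constant},
\]
with $q$ and $\beta$ symmetric and multilinear. This function of $t$ is integral on $c/2+H$.

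\emph{The quartic term.} The fourth differences show that $q$ is integral on $H$. So $q$ is a class in $H_8(K)=\mathrm{Hom}(\mathrm{Sym}^4H,\Z)$. The third difference at $c/2$ in the directions $x,y,v\in H$ is $\frac12q(x,y,v,c+x+y+v)$. Its integrality says that $q$ vanishes modulo $2$ on $(Sq^2+c)(xyv)$.

Consider the Atiyah--Hirzebruch spectral sequence for $\cB$-bordism, with $E^2_{r,s}=H_r(K;\Omega_s^{Spin})$. The differential $H_8(K)\to H_6(K;\Z_2)$ is reduction modulo $2$ followed by the dual of $Sq^2+c$ \cite{Te}, so it kills $q$. The later differentials have zero target, because $K$ has no odd homology and $\Omega_s^{Spin}=0$ for $s=3,5,7$. Hence $q$ is represented by a closed $\cB$-manifold. Subtracting its polynomial, we may assume $q=0$.

\emph{The quadratic term.} The second and first differences now show that $\beta$ is integral and that
\begin{equation}\label{parity}
\beta(x,x)\equiv\beta(x,c) \bmod 2 .
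\end{equation}
Let $Y=\prod\CP^{m_i}$, with $\sum m_i=4$ and hyperplane classes $h_i$. Given linear forms $\tau_i:H\to\Z$ with $\tau_i(c)\equiv m_i+1\bmod2$, the map $x\mapsto\sum\tau_i(x)h_i$ makes $Y$ a $\cB$-manifold. By the Riemann--Roch theorem,
\[
I_Y(2t)=\prod_i\binom{\tau_i(t)+(m_i-1)/2}{m_i}.
\]
If $\tau(c)$ and $\tau'(c)$ are even, then $(\CP^1)^4$ realizes $\tau\tau'^3$, and $\CP^1\times\CP^3$ realizes $\tau(\tau'^3-\tau')/6$. So $\tau\tau'$ is realized. If $\tau(c)$ is odd, put $\chi_\tau=(\tau^2-\frac14)/2$. Then $\CP^2\times\CP^2$ realizes $\chi_\tau^2$, and $\CP^4$ realizes $(\chi_\tau^2-\chi_\tau)/6$. So $\chi_\tau$ is realized.

Choose integral coordinates $t_i$ on $H$ with $t_i(c)$ even for $i\geq2$. If $t_1(c)$ is even, then by \eqref{parity} the form $\beta(t,t)/2$ is an integral combination of the $t_it_j$. If $t_1(c)$ is odd, subtract multiples of the $\chi_{t_1+t_i}$ for $i\ge2$, and then of $\chi_{t_1}$, to make the first row of $\beta$ zero. By \eqref{parity}, the remaining quadratic term is an integral combination of the $t_it_j$ with $i,j\geq2$. In both cases we have reduced $F$ to a constant, which must be an integer.
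\end{proof}

\subsection{Comparing two boundaries}

We use the following case of Kreck's criterion.

\begin{Theorem}[{\cite[Theorem 6]{K1}, \cite[Theorem 5]{K2}}]\label{kreck}
Let $N,N'$ be closed simply connected $7$-dimensional $\cB$-manifolds with torsion free $H_2$ and finite $H^4$. Assume that $H$ maps isomorphically to $H^2(N)$ and $H^2(N')$, and that $H^4(\cB)$ maps onto $H^4(N)$ and $H^4(N')$ with the same kernel. Suppose that a $\cB$-bordism $Z$ between them has $\sigma(Z)=0$ and $a\cdot b=0$ for all $a,b\in H^4(\cB;\Q)$. Then there is a diffeomorphism $N'\to N$ inducing the identity of $H$.
\end{Theorem}

\begin{Proposition}\label{compare}
Let $W,W'$ be smooth thickenings with boundaries $M,M'$, with $nn'\ne0$ and $H\neq0$. Identify $H$ with $H'$ by an isomorphism $\phi$.
\begin{enumerate}
\item If $\phi$ is induced by a diffeomorphism $M'\to M\#\Sigma_k$, then $w=w'$, $R=R'$, and $I-I'\equiv k/28\bmod\Z$ on $\cC$.
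\item Suppose that $w=w'$, $R=R'$, and $I-I'\equiv\gamma\bmod\Z$ on $\cC$ for some $\gamma\in\Q$. Then $k=28\gamma$ is an integer, and $\phi$ is induced by a diffeomorphism $M'\to M\#\Sigma_k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Observe first that $R=R'$ if and only if the form
\begin{equation}\label{sym}
\frac{Q(x_1,x_2)Q(x_3,x_4)}{n}-\frac{Q'(x_1,x_2)Q'(x_3,x_4)}{n'}
\end{equation}
is symmetric in all four variables.

(1) We have $w=w'$ because $w=w_2(M)$. Use the diffeomorphism to form the closed manifold $X=(W\natural E_k)\cup-W'$. By the Mayer--Vietoris sequence, $H^2(X)=H$ and $w_2(X)=w$. The form \eqref{sym} equals $\langle x_1x_2x_3x_4,[X]\rangle$, so it is symmetric. Finally, $I_X=I-k/28-I'$ is integral on $\cC$.

(2) Lemma \ref{realize} gives a closed $Y$ with $I_Y=I-I'-\gamma$ and $\sigma(Y)=\sigma(W)-\sigma(W')$. Then $Z=W\sqcup-W'\sqcup-Y$ is a $\cB$-bordism between $M$ and $M'$ with $\sigma(Z)=0$ and $I_Z=\gamma$. After surgery below the middle dimension, we may assume that $Z\to\cB$ is $4$-connected. In particular $H_3(Z)=0$.

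Let $S\subset H^4(Z)$ be the image of $\mathrm{Sym}^2H$. The form $(x_1x_2)\cdot(x_3x_4)$ on $Z$ is symmetric because \eqref{sym} is. It vanishes on the diagonal, since $I_Z$ has no quartic term, so it is zero. The quadratic and constant terms of $I_Z$ then give
\begin{equation}\label{iso}
S\cdot S=0,\qquad S\cdot\lambda=0,\qquad\lambda\cdot\lambda=224\gamma .
\end{equation}

Put $L=H^4(Z,\partial Z)$. Since $H_3(Z)=0$ and $H^3(\partial Z)=0$, this is a nondegenerate lattice with
\[
L^*=H^4(Z),\qquad L^*/L=H^4(M)\oplus H^4(M').
\]
The induced $\Q/\Z$-valued form on $L^*/L$ is the difference of the two linking forms. The image $\Gamma$ of $S$ in $L^*/L$ is isotropic. It projects onto both summands, since they are generated by products. If $(a,0)\in\Gamma$, then $a$ links trivially with all of $H^4(M)$, so $a=0$. The same holds for the other summand. Hence $\Gamma$ is the graph of an isomorphism.

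It follows that $|\Gamma|^2=|L^*/L|$, so the integral lattice $U=L+S$ is unimodular. By \eqref{iso} we have $\lambda\in U^*=U$. Thus the image of all of $H^4(\cB)$ in $L^*/L$ is $\Gamma$. This verifies the hypothesis on kernels in Theorem \ref{kreck}, both for $M$ and for every $M\#\Sigma_k$.

The function $a\mapsto a\cdot a-\lambda\cdot a\bmod 2$ is additive on $U$. It vanishes on $L$ by the Wu formula, and on $S$ by \eqref{iso}. So $\lambda$ is characteristic in $U$, and
\[
224\gamma=\lambda\cdot\lambda\equiv\sigma(U)=0\bmod8 .
\]
Hence $k=28\gamma$ is an integer.

Now repeat the construction of $Z$ with $W\natural E_k$ in place of $W$. The polynomial of $W\natural E_k$ is $I-\gamma$. We therefore obtain a $\cB$-bordism of signature zero between $M\#\Sigma_k$ and $M'$, for which all three products in \eqref{iso} vanish. Theorem \ref{kreck} completes the proof.
\end{proof}

Since $\PL/O$ is $6$-connected, $\phi$ is induced by a PL homeomorphism if and only if it is induced by a diffeomorphism $M'\to M\#\Sigma_k$ for some $k$. This proves Theorem \ref{general}(3), and it does so for the boundaries of arbitrary smooth thickenings.

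\subsection{Regular pairs}

The next lemma contains Theorem \ref{top}(2).

\begin{Lemma}\label{regular}
Let $M,M'$ be a regular pair of boundaries of smooth thickenings. If $g:M'\to M$ is a PL homeomorphism, then $n=n'$, and $g^*$ realizes a matching $\epsilon$ with $g^*u=\epsilon u'$ and $\Delta\equiv0\bmod dn$. Conversely, if $n=n'$, every matching with $\Delta\equiv0\bmod dn$ arises in this way.
\end{Lemma}

\begin{proof}
We may assume $|n|=|n'|$, since $H^4(M)\cong\Z/n$. Suppose $n=0$. Then $g^*u=\epsilon u'$ for some sign $\epsilon$. Naturality of cup products and Pontrjagin classes gives $Q=\epsilon Q'$ and $P=\epsilon P'$. The converse is Lemma \ref{unique}, applied with $\epsilon u'$ in place of $u'$.

Suppose $n\neq0$, and identify $H$ with $H'$ by $g^*$. If $H$ has rank one, then $Q'=\pm Q$, and $n=n'$ by regularity. If the rank is at least three, write $Q'(x,y)=Q(Tx,y)$. The equation $R=R'$ says that
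\[
\textstyle\bigwedge^2T=(n'/n)\,\mathrm{id}.
\]
Thus $T$ preserves every plane in $H\otimes\Q$. Every line is an intersection of two planes, so $T$ is a rational scalar $\epsilon$. Since $\epsilon^2=n'/n=\pm1$, we get $n=n'$ and $\epsilon=\pm1$. In both cases $Q=\epsilon Q'$, and $g^*u=\epsilon u'$ because $u$ is a sum of products.

It remains to decide when $I\sim I'$ for a given matching with $n=n'$. Substitution gives
\begin{equation}\label{difference}
I(z)-I'(z)=\frac{\Delta\,\bigl(14\,Q(z)-6P-3\Delta\bigr)}{2688\,n}.
\end{equation}
The values at $c+2x$ and at $c$ differ by $\Delta\,(Q(x)+Q(x,c))/48n$. The ideal generated by the integers $Q(x)+Q(x,c)$ contains every $2Q(x,y)$, and hence contains $2$. It is therefore $2\Z$ if $w$ is characteristic, and $\Z$ otherwise. So $I\sim I'$ if and only if $dn$ divides $\Delta$. Now apply Proposition \ref{compare}.
\end{proof}

\section{Diffeomorphism classification}

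Theorem \ref{general}(4) is the case $k=0$ of Proposition \ref{compare}. For $n\ne0$, Theorem \ref{diff} follows from this, Lemma \ref{regular}, and \eqref{difference} evaluated at $z=c$. For $n=0$ its conditions reduce to $\Delta=0$, which is necessary by Lemma \ref{regular} and sufficient by Lemma \ref{unique}.

Over $S^4$ with $n\neq0$, the $28$ manifolds $M\#\Sigma_k$ are distinct. Over other bases there may be only $14$.

\begin{Corollary}
Let $B$ be smooth, $b_2(B)\geq3$ and $n\neq0$. Let $k\not\equiv0\bmod 28$. Then $M\#\Sigma_k$ is diffeomorphic to $M$ if and only if $P$ is an odd multiple of $24n$ and
\[
k\equiv14\bmod28,\qquad (H,Q,w)\cong(H,-Q,w),\qquad Q(c)\equiv2\bmod4 .
\]
\end{Corollary}

\begin{proof}
Apply Proposition \ref{compare} and Lemma \ref{regular} with $M'=M$. The matching $\epsilon=1$ has $\Delta=0$ and gives $k\equiv0$. A matching $\epsilon=-1$ has $\Delta=-2P$. It is realized if and only if $dn$ divides $2P$, and then \eqref{difference} gives
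\[
k/28\equiv-P\,Q(c)/96n\bmod\Z .
\]
The existence of this matching forces $\sigma(B)=0$ and $Q(c)\equiv-Q(c)\bmod4$. If $w$ is characteristic, then $8\mid Q(c)$ and $12n\mid P$, so $k\equiv0$. Otherwise $24n\mid P$ and $Q(c)$ is even, and the claim follows.
\end{proof}

For an example, take $B=(S^2\times S^2)\#(S^2\times S^2)$, $c=(1,1,0,0)$, $n=1$ and $P=24$.

\section{Classification up to homotopy equivalence and homeomorphism}

Now $B$ and $B'$ are topological, and $W=D(\xi)$. We recall four facts from surgery theory; see \cite{Wa,MM,KiSi}.

\begin{enumerate}
\item[(a)] In the PL and topological categories, a degree one normal map to an $8$-dimensional Poincar\'e pair with both spaces simply connected is normally bordant to a homotopy equivalence of pairs. This is the $\pi$--$\pi$ theorem.

\item[(b)] In either category, suppose two homotopy equivalences from closed $7$-manifolds to $M$ are normally bordant. Then they differ, up to homotopy, by an isomorphism of their domains.

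\item[(c)] There is a $6$-connected map
\[
(k_2,l):G/\Top\longrightarrow K(\Z_2,2)\times K(\Z,4).
\]
The universal bundle over $G/\Top$ has rational Pontrjagin class $p_1=\pm24\,l$ and Kirby--Siebenmann class $k_2^2+l\bmod2$; see also \cite{KT}.

\item[(d)] Normal invariants of homotopy equivalences satisfy $\eta(hf)=\eta(h)+(h^{-1})^*\eta(f)$, for the Whitney sum group structure \cite{MTW}.
\end{enumerate}

By (c), $[W,G/\Top]=H/2H\times H^4(W)$. Since $H^6(M;\Z_2)=0$ and $\pi_7(G/\Top)=0$, the set $[M,G/\Top]$ injects into $H/2H\times H^4(M)$. So we write topological normal invariants of both $W$ and $M$ as pairs $(y,ju)$.

\begin{Lemma}\label{vary}
Every pair $(y,ju)$ is the normal invariant of a homotopy equivalence of pairs $F:(W_1,\partial W_1)\to(W,M)$. For any such $F$, the thickening $W_1$ has data $(H,Q,w,n,P+24j)$. It is smoothable if and only if $j\equiv\kappa+Q(y)\bmod2$.
\end{Lemma}

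\begin{proof}
Existence is (a). The first four data are homotopy invariants of the pair. The stable tangent bundles of $W_1$ and $W$ differ by the bundle underlying the normal invariant. So, after fixing the sign of $l$, fact (c) gives $p_1(W_1)=(P+24j)u$. It also shows that the Kirby--Siebenmann class of $W_1$ is $(\kappa+Q(y)+j)u$. This is the only obstruction to smoothing, since $W_1$ has the homotopy type of a $4$-complex.
\end{proof}

Call $j$ \emph{admissible} if $j\equiv\kappa+Q(y)\bmod 2$ for some $y$. If $B$ is not spin, every $j$ is admissible. If $B$ is spin, the condition is $j\equiv\kappa$. For admissible $j$, let $M[j]$ be the boundary of the smooth thickening with data $(H,Q,w,n,P+24j)$. By Lemma \ref{unique} it is well defined, compatibly with $H$ and $u$. Its polynomial is $I_j$.

\begin{Lemma}\label{extend}
Let $N$ be a closed PL $7$-manifold and $f:N\to M$ a homotopy equivalence. Then there is a map $F$ as in Lemma \ref{vary}, with $W_1$ smooth, and a PL homeomorphism $g:N\to\partial W_1$ with $Fg\simeq f$.
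\end{Lemma}

\begin{proof}
The map $f$ gives a PL reduction of the Spivak fibration of $M$. The obstructions to extending it over $W$ lie in the groups $H^{i+1}(W,M;\pi_i(G/\PL))$. These vanish: $\pi_i(G/\PL)=0$ for odd $i$, while $(W,M)$ has no odd cohomology with any coefficients.

An extension gives a degree one PL normal map to $(W,M)$ whose boundary is normally bordant to $f$. By (a) we may take it to be a homotopy equivalence of pairs $F$. Then (b) provides $g$. The PL manifold $W_1$ has a compatible smooth structure, because $\PL/O$ is $6$-connected.
\end{proof}

\begin{Proposition}\label{reduce}
Let $\phi:H\to H'$ be an isomorphism.
\begin{enumerate}
\item It is induced by a homotopy equivalence $M'\to M$ if and only if it is induced by a PL homeomorphism $M'[j']\to M[j]$ for some admissible $j,j'$.
\item It is induced by a homeomorphism $M'\to M$ if and only if it is induced by a PL homeomorphism $g:M'[j']\to M[j]$ with $j\equiv\kappa$ and $j'\equiv\kappa'\bmod2$, and with $g^*(ju)=j'u'$.
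\end{enumerate}
\end{Proposition}

\begin{proof}
Let $h:M'\to M$ be a homotopy equivalence inducing $\phi$. Choose $j'\equiv\kappa'$. Lemma \ref{vary} gives a homotopy equivalence $f':M'[j']\to M'$ with normal invariant $(0,j'u')$. Apply Lemma \ref{extend} to $hf'$. We obtain a PL homeomorphism $g:M'[j']\to M[j]$ and a homotopy equivalence $f:M[j]\to M$ such that
\[
fg\simeq hf',\qquad \eta(f)=(y,ju),\qquad j\equiv\kappa+Q(y)\bmod2 .
\]
This proves necessity in (1). If $h$ is a homeomorphism, then $h^*(y,ju)=(0,j'u')$ by (d). Hence $y=0$, $j\equiv\kappa$ and $g^*(ju)=j'u'$. This proves necessity in (2).

Conversely, let $g$ be given. Take $f$ and $f'$ from Lemma \ref{vary}, and put $h=fg(f')^{-1}$. This is a homotopy equivalence inducing $\phi$, which proves (1). In case (2) we may choose $\eta(f)=(0,ju)$ and $\eta(f')=(0,j'u')$. Then $h^*\eta(f)=\eta(f')$, and (d) gives
\[
\eta(f)=\eta(fg)=\eta(hf')=\eta(h)+\eta(f).
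\]
So $\eta(h)=0$, and $h$ is homotopic to a homeomorphism by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1) and (2)]
Combine Proposition \ref{reduce} with the PL classification of Section 3.3, noting that $R$ does not involve $P$. Only the condition $g^*(ju)=j'u'$ needs translating. The map $g$ preserves the linking forms, which are nonsingular. Products generate $H^4$, and $lk(ju,xy)=jQ(x,y)/n$. So the condition holds if and only if $jQ/n-j'Q'/n'$ is integral.
\end{proof}

\begin{proof}[Proof of Theorems \ref{hom} and \ref{top}(1)]
Apply Lemma \ref{regular} to $M[j]$ and $M'[j']$. They are PL homeomorphic if and only if $n=n'$ and some matching $\epsilon$ of $M,M'$ satisfies
\[
\Delta\equiv24\,i\bmod dn,\qquad\text{where } i=j-\epsilon j' .
\]
By Proposition \ref{reduce}, it remains to find the permitted values of $i$.

Consider homotopy equivalence. If $B$ is not spin, every $i$ occurs. If $B$ is spin, then so is $B'$, and $\kappa\equiv\sigma(B)/8\equiv\kappa'\bmod2$ by \cite{FQ}. So exactly the even integers occur. This gives Theorem \ref{hom}.

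Consider homeomorphism. Since $g^*u=\epsilon u'$, the condition $g^*(ju)=j'u'$ says that $i\in n\Z$. The parity conditions say that $i\equiv\kappa+\kappa'\bmod2$. If $n$ is even, this forces $\kappa=\kappa'$ and then permits every multiple of $n$. If $n$ is odd, it permits exactly the $i=nt$ with $t\equiv\kappa+\kappa'\bmod 2$. This gives Theorem \ref{top}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b_2\geq3$, Theorem \ref{hom} shows that the homotopy type of $M$ determines $\pm Q$. For $b_2\leq1$ this is automatic. The intersection form determines the homotopy type of $B$ \cite{FQ}, which proves the first assertion of (1). The example for $b_2=2$ is given in Section \ref{ranktwo}. Part (2) follows from Theorem \ref{hom}, because $-M$ has Euler number $-n$.

For (3), Lemma \ref{extend} shows that the manifold is PL homeomorphic to some $M[j]$. By \cite{DW} there is a bundle over $B$ with data $(w,n,P+24j)$. Its total space is $M[j]$, by Lemma \ref{unique}.
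\end{proof}

\section{Remarks on the classification}

\subsection{The Betti number two is exceptional}\label{ranktwo}

In rank two, the equation $R=R'$ says only that $\det Q/n=\det Q'/n'$, and the base need not be determined. Let $x,y$ be a basis of the characters of $T^2$. Let $T^2$ act on $(S^3)^3\subset(\mathbf C^2)^3$ with weights
\[
(x,\;x+y),\qquad(y,\;2x+y),\qquad(y,\;y).
\]
The quotient $M$ is a biquotient of the kind studied in \cite{DV}. Each weight of the first factor forms a basis with each weight of the other two. So the action is free on the product of the first factor with either of the others. Hence $M$ is an $S^3$-bundle over two simply connected $4$-manifolds, with cohomology rings
\[
\Z[x,y]/(x^2+xy,\;y^2+2xy)\qquad\text{and}\qquad\Z[x,y]/(x^2+xy,\;y^2).
\]
The first intersection form is definite and the second is indefinite.

Theorem \ref{general} nevertheless decides every case of rank one or two by a finite computation. We may assume $|n|=|n'|$. Modulo $\Z$, the values $I_j(z)$ and $I'_{j'}(\phi z)$ depend on $z$ and $\phi$ only modulo $384n$. Every matrix of determinant $\pm1$ modulo $384n$ lifts to an invertible integral matrix. Finally, $j$ and $j'$ matter only modulo $2n$, since $Q(z)$ is constant modulo $4$ on $\cC$.

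\subsection{Homeomorphism versus PL homeomorphism}\label{haupt}

Let $B$ be smooth and let $n\neq0$ be even. The normal invariant $(0,nu)$ of $W$ has trivial Kirby--Siebenmann class and restricts to zero on $M$. By Lemma \ref{vary} and fact (b), the bundles over $B$ with data $(w,n,P)$ and $(w,n,P+24n)$ therefore have homeomorphic total spaces.

Suppose in addition that $w_2(\xi)\neq0$, $\sigma(B)\ne0$ and $b_2(B)\neq2$. Then the only matching is $\epsilon=1$, with defect $24n$. By Theorem \ref{top}(2), the two total spaces are not PL homeomorphic.

For $B=\CP^2$ their Kreck--Stolz invariants $s_2$ differ by $1/2$. So $s_2$ is not a homeomorphism invariant when the manifold is spin and $H^4$ has even order. This accounts for the difference from \cite[Theorem 1.1(4)]{Li}. For $2$-connected manifolds, Crowley and Goette \cite{CG} showed that an invariant of this type detects exotic homeomorphisms.

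\end{document}
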